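\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}
\def\A{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Strong well-posedness for infinite systems of Brownian particles with singular pair forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W^1,W^2,\dots$ be independent Brownian motions in $\R^d$, $d\ge1$. We study the system
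$$\d X^i_t=\sum_{j\ne i}F(X^i_t-X^j_t)\,\d t+\d W^i_t,\qquad i\in\N,$$
at positive particle density, with no continuity assumption on $F$. Suppose that $F$ is $p$-integrable away from the origin for some $p>d$, $p\ge2$, with a stretched exponential tail and an at most polynomial singularity at the origin. We prove that solutions of moderate growth at spatial infinity are strong and pathwise unique. This extends the theorems of Veretennikov and Krylov--R\"ockner to infinitely many particles, and neither the density nor the force has to be small. We construct the solution in two situations. For every bounded Borel force of finite range, it exists for a positive time from every configuration of bounded density. For gradient forces, it exists for all times from almost every Gibbs configuration. The proof rests on a bound for the derivative of the flow that does not depend on the number of particles, and on a lattice animal estimate for the trajectories.
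\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the infinite system of stochastic differential equations
\begin{equation}\label{eq}
\d X^i_t=\sum_{j\ne i}F(X^i_t-X^j_t)\,\d t+\d W^i_t,\qquad X^i_0=x^i\in\R^d,\qquad i\in\N,
\end{equation}
where the $W^i$ are independent $d$-dimensional Brownian motions and $F:\R^d\to\R^d$ is a Borel function. We suppose that, for some $p\in[2,\infty)$ with $p>d$, some $\beta\in(0,1]$ and some $m\ge0$,
\begin{equation}\label{H1}\tag{H1}
\sup_{0<r\le1}\ r^m\int_{|z|\ge r}|F(z)|^p\,e^{|z|^\beta}\,\d z<\infty .
\end{equation}
The case $m=0$ includes all compactly supported forces in $L^p$. The case $m>0$ allows in addition a polynomial singularity at the origin.

If $m=0$ and there are finitely many particles, the noise makes the system strongly well posed \cite{Ver,KR,HRZ}. The basic question is whether this remains true for a gas of positive density. There the drift is neither bounded nor square summable in $i$, and for $d\ge2$ the interacting particles can form an infinite cluster at every instant. We show that the answer is yes.

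\subsection{Main Results}
As for smooth forces, some growth restriction at spatial infinity is imposed. Roughly speaking, a configuration is \emph{admissible} if its local particle numbers grow more slowly than any power of the distance to the origin. A solution is \emph{tempered} if its displacements do so as well. The precise notions are in Section \ref{s:notation}.

\begin{theorem}\label{thm1}
Assume \eqref{H1}, let $x$ be an admissible configuration and let $T>0$. Then every tempered solution of \eqref{eq} on $[0,T]$ is strong, and two tempered solutions driven by the same Brownian motions coincide. If a tempered solution exists on some probability space, then one exists for any prescribed Brownian motions.
\end{theorem}

For bounded forces of finite range we obtain existence from explicit initial data, and uniqueness in a much larger class. By scaling we may take the range to be one.

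\begin{theorem}\label{thm2}
Let $F$ be a Borel function with $|F|\le M$ and $F(z)=0$ for $|z|>1$. Let $x$ have animal density at most $\varrho\ge1$ in the sense of Definition \ref{def:conf}. There is $c_d>0$, depending only on $d$, such that for
$$T=\frac{c_d}{\varrho M+\log(2\varrho)}$$
the system \eqref{eq} has a strong solution on $[0,T]$ with
$$\sup_{t\le T}|X^i_t-x^i|=O(\log|x^i|)\quad\text{as }i\to\infty,\qquad\text{a.s.}$$
This solution is pathwise unique among all solutions with $\sup_{t\le T}|X^i_t-x^i|=o(|x^i|)$ a.s. Each $X^i$ is the limit in probability, uniformly on $[0,T]$, of the $i$-th trajectory in the system formed by the first $n$ particles.
\end{theorem}

The theorem applies to every configuration with at most $\varrho$ points in each unit cube. It also applies to almost every Poisson configuration of any intensity (Lemma \ref{lem:gibbs}).

For gradient forces the solution is global. Let $\phi$ be even, bounded below, continuous and weakly differentiable on $\R^d\setminus\{0\}$, with $\phi(z)\to0$ as $|z|\to\infty$. We suppose that $F=-\frac12\nabla\phi$ a.e., that $F$ satisfies \eqref{H1}, and that
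\begin{equation}\label{H2}\tag{H2}
\begin{gathered}
\text{either $m=0$ and $\phi$ extends continuously to $0$,}\\
\text{or $\phi(z)\ge c|z|^{-a}$ near $0$ for some $a,c>0$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm3}
Let $\phi$ be as above and let $\mu$ be a Ruelle measure for $\phi$ in the sense of Definition \ref{def:gibbs}. For $\mu$-almost every initial configuration, \eqref{eq} has a strong solution on $[0,\infty)$ which is tempered on every $[0,T]$. It is pathwise unique among tempered solutions, and $\mu$ is invariant for the resulting dynamics.
\end{theorem}

If $\phi$ is also superstable, Ruelle measures exist at every activity and temperature \cite{Rue}. Examples are all even, non-negative, compactly supported Lipschitz potentials with $\phi(0)>0$. Another is the truncated and shifted Lennard-Jones potential in $\R^3$, whose force jumps at the cut-off radius.

\begin{remark}
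Theorem \ref{thm2} is local in time, and we do not know whether its solution can always be continued. Forces with only polynomial decay at infinity are not covered by \eqref{H1}.
\end{remark}

\subsection{Motivation and Previous Results}
The system \eqref{eq} is the standard model of an overdamped gas. Its study began with Lang \cite{Lan} and Shiga \cite{Shi}, who constructed the equilibrium dynamics for smooth potentials of finite range. Fritz \cite{Fri} constructed the dynamics from an explicit class of initial configurations, for smooth superstable potentials of finite range and $d\le4$. Tanemura \cite{Tan} treated hard balls. These works use the Lipschitz continuity of the force.

Singular potentials were reached through Dirichlet forms by Osada \cite{Osa}, Yoshida \cite{Yos}, and Albeverio, Kondratiev and R\"ockner \cite{AKR}. That method gives the dynamics in a weak sense. Osada and Tanemura \cite{OT} then obtained strong solutions and pathwise uniqueness by an analysis of tail $\sigma$-fields; see \cite{OO} for a recent development. Their applications include long-range and logarithmic potentials, all smooth away from the origin. Their uniqueness holds for almost every initial configuration and under side conditions, such as absolute continuity of the time marginals with respect to the equilibrium measure.

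In finite dimensions no smoothness is needed. Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} proved that an equation with additive Brownian noise and bounded Borel drift has a unique strong solution. Krylov and R\"ockner \cite{KR} extended this to integrable drifts. For time-independent drifts their condition is $p>d$, $p\ge2$, and finite particle systems with such forces are treated in \cite{HRZ}. The infinite-dimensional theory of \cite{DFPR,ABGS} concerns evolution equations with drifts in a Hilbert space and does not apply to \eqref{eq}. Closest to our setting, Pilipenko and Tantsiura \cite{PT} proved strong well-posedness for countable systems with a measurable interaction of finite radius, when the total drift of each particle is bounded; see also \cite{Tts}. A sum of pair forces does not have this property, since arbitrarily many particles may gather in one place.

Table \ref{tab} places our results among those known for \eqref{eq}.

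\begin{table}[htbp]
\centering\small
\caption{Results for infinitely many Brownian particles with pair forces}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{Force}&\textbf{Initial data}&\textbf{Solution}\\\hline
\cite{Lan,Shi}&smooth gradient, finite range&equilibrium&strong, global\\\hline
\cite{Fri}&smooth gradient, finite range&explicit, $d\le4$&strong, global\\\hline
\cite{Osa,Yos,AKR}&singular gradient&equilibrium&weak, global\\\hline
\cite{OT}&gradient, smooth off $0$, long range&equilibrium&strong, global\\\hline
Theorem \ref{thm2}&bounded Borel, finite range&explicit, all $d$&strong, local\\\hline
Theorem \ref{thm3}&gradient, $L^p$ off $0$, short range&equilibrium&strong, global\\\hline
\end{tabular}
\end{table}

\begin{remark}
The a priori bounds of \cite{Fri} come from the energy, so they need a superstable potential. Theorem \ref{thm2} allows forces that are attractive, are not gradients, or violate the action--reaction principle. As far as we know, its existence statement in arbitrary dimension is new even for smooth $F$.
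\end{remark}

\paragraph{Method.}
The argument has three parts.

First, we expand the derivative of the flow of a smooth finite system in iterated integrals, following \cite{Dav,MNP,Rez}. We bound these integrals by a recursion of energy inequalities, in the spirit of \cite{RZ,KM}. Running the recursion against the Gaussian law of the particles gives constants that do not depend on their number (Proposition \ref{prop:iter}).

Second, the cost of removing the whole drift by Girsanov's theorem grows with the size of the system. The $n$-th term of the expansion, however, involves at most $n+1$ particles. We free only these, at a cost $2^{n+1}$ (Lemma \ref{lem:gir}). Changes of measure for finitely many coordinates are familiar from lattice systems \cite{DR,LRW}; for unbounded forces we combine them with the classical decoupling by a random bipartition \cite{PG}. The outcome is a bound of Lieb--Robinson type \cite{LR}, in which $L^p$ norms take the place of Lipschitz constants.

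Third, to prove existence we count the cells crossed by particles that travel far. Each such cell requires either a large Brownian increment or a large time integral of the nearby particle number. A union bound as for greedy lattice animals \cite{CGGK} shows that these cells form clusters of logarithmic size. In equilibrium we use instead the forward--backward decomposition of Lyons and Zheng \cite{LZ}.

Section \ref{s:prelim} contains the tools and the iterated integral estimate. Section \ref{s:sketch} reduces uniqueness to the derivative bound, which is proved in Section \ref{s:flow}. Section \ref{s:disp} bounds the displacements, and Section \ref{s:main} proves the three theorems. Appendices \ref{A} and \ref{B} contain auxiliary arguments.

\subsection{Notation, Conventions and Definitions}\label{s:notation}
\begin{itemize}
\item $\br z=2+|z|$ and $Q_r=[-r,r]^d$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|$ for the operator norm of a matrix, and $|S|$ or $\#S$ for cardinality.
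\item $\theta=d/p$ and $\kappa=(1-\theta)/2>0$.
\item $\nabla_i$ is the gradient in the position of particle $i$.
\item An \emph{animal} is a finite, non-empty, nearest-neighbour connected set $\A\subset\Z^d$. We put $I(\A)=\{i:x^i\in\A+[0,1)^d\}$.
\item The values of the positive constants $c,C$ may differ between occurrences.
\end{itemize}

\begin{definition}\label{def:conf}
A configuration $x=(x^i)_{i\in\N}$ is \emph{admissible} if for every $\eps>0$
$$\sup_{z\in\R^d}\br z^{-\eps}\#\{i:|x^i-z|\le1\}<\infty.$$
It has \emph{animal density at most $\varrho$} if there is $L_0\ge0$ such that
$$|I(\A)|\le\varrho|\A|+L_0\log\br z\qquad\text{for all animals $\A$ and all $z\in\A$.}$$
The second property implies the first.
\end{definition}

\begin{definition}
A \emph{solution} on $[0,T]$ consists of a filtered probability space satisfying the usual conditions, independent $(\mathcal F_t)$-Brownian motions $W^i$, and continuous adapted processes $X^i$ such that a.s.
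$$V^i_t:=\int_0^t\sum_{j\ne i}|F(X^i_s-X^j_s)|\,\d s<\infty$$
and \eqref{eq} holds for all $i$ and $t\le T$. It is \emph{strong} if $X$ is adapted to the completed filtration of $W$. A solution \emph{with labels $\Lambda\subset\N$} is defined in the same way, with $i,j$ restricted to $\Lambda$.
\end{definition}

\begin{definition}\label{def:temp}
For $\eps>0$ and $L\ge1$, let $\Omega_{L,\eps}$ be the event that for all $t\le T$ and all labels $i\ne j$:
\begin{itemize}
\item[(T1)] $|X^i_t-x^i|\le L\br{x^i}^\eps$;
\item[(T2)] $V^i_t\le\br{x^i}^L$;
\item[(T3)] $|X^i_t-X^j_t|\ge L^{-1}\br{x^i}^{-\eps}$, this being required only when $m>0$.
\end{itemize}
The solution is \emph{tempered} if $\lim_{L\to\infty}\P(\Omega_{L,\eps})=1$ for every $\eps>0$.
\end{definition}

\begin{definition}\label{def:gibbs}
For $y\in(\R^d)^N$ and a locally finite set $\gamma\subset\R^d$, put
$$H(y|\gamma)=\sum_{k<l}\phi(y^k-y^l)+\sum_k\sum_{u\in\gamma}\phi(y^k-u).$$
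A law $\mu$ on locally finite sets is a \emph{Ruelle measure} for $\phi$ if it has two properties. Its correlation functions satisfy $k_N\le\xi^N$ for some $\xi$ and all $N$. Moreover, for some activity $\lambda>0$, all $N\ge1$ and all measurable $g\ge0$,
\begin{equation}\label{gnz}
\E_\mu\sum_{\substack{y^1,\dots,y^N\in\gamma\\\text{distinct}}}g(y,\gamma\setminus y)=\lambda^N\int\E_\mu\big[g(y,\gamma)e^{-H(y|\gamma)}\big]\,\d y .
\end{equation}
\end{definition}

Identity \eqref{gnz} is the Georgii--Nguyen--Zessin form of the Gibbs property \cite{NZ}. The choice $N=1$, $g=\one_{\{|\gamma|=n\}}$ shows that $\gamma$ is a.s. infinite. We label its points by increasing norm, breaking ties lexicographically.

\section{Preliminaries}\label{s:prelim}
\subsection{Gibbs Measures and Reversible Diffusions}
\begin{lemma}\label{lem:gibbs}
{\rm(i)} If a point process satisfies $k_N\le\xi^N$ for all $N$, then a.s. it has animal density at most $2\xi+1+2\log(2d)$.

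{\rm(ii)} In the setting of Theorem \ref{thm3}, $|\phi(z)|\le Ce^{-c|z|^\beta}$ for $|z|\ge1$. The function $e^{-\phi/2}$ is bounded and belongs to $W^{1,p}_{\rm loc}(\R^d)$, and
\begin{equation}\label{k2}
\int|F|e^{-\phi}\,\d z<\infty,\qquad k_2(y,y')\le Ce^{-\phi(y-y')}.
\end{equation}
\end{lemma}
\begin{proof}
Expanding the product in correlation functions gives
\begin{equation}\label{prod}
\E\prod_{u\in\gamma}(1+f(u))\le\exp\Big(\xi\int f\Big),\qquad f\ge0.
\end{equation}
Hence $\E e^{|I(\A)|}\le e^{2\xi|\A|}$, and (i) follows from Lemma \ref{lem:animal}.

By Morrey's inequality and \eqref{H1}, the oscillation of $\phi$ on the ball of radius $1/2$ around $z$ is at most $Ce^{-c|z|^\beta}$ for $|z|\ge1$. Summing along a ray gives the decay of $\phi$. By \eqref{H2}, $e^{-\phi/2}$ extends continuously to $\R^d$. Away from $0$ its gradient is $Fe^{-\phi/2}$, which lies in $L^p$. In the second case of \eqref{H2} this is seen on dyadic shells, from $\sum_k2^{km}\exp(-c2^{ka})<\infty$. Thus $e^{-\phi/2}\in W^{1,p}_{\rm loc}(\R^d)$. H\"older's inequality and the weight in \eqref{H1} give the first part of \eqref{k2}.

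Finally, let $\phi^-$ be the negative part of $\phi$, which is bounded and integrable. By \eqref{gnz},
$$k_2(y,y')\le\lambda^2e^{-\phi(y-y')}\,\E_\mu\prod_{u\in\gamma}e^{\phi^-(y-u)+\phi^-(y'-u)}.$$
By \eqref{prod} the expectation is bounded uniformly in $y,y'$.
\end{proof}

We shall use the following classical existence theorem.

\begin{theorem}[\cite{MZ}; see also \cite{Car}]\label{thm:MZ}
Let $0\le\psi\in W^{1,2}(\R^n)$ with $\int\psi^2=1$. The equation $\d Y=(\nabla\psi/\psi)(Y)\,\d t+\d W$ has a weak solution on $[0,\infty)$ such that each $Y_t$ has density $\psi^2$ and, for each $T$, the processes $(Y_t)_{t\le T}$ and $(Y_{T-t})_{t\le T}$ have the same law.
\end{theorem}

\subsection{Iterated Integral Estimate}
Let $S$ be a finite set, and let $B=(B^i)_{i\in S}$ be a Brownian motion in $(\R^d)^S$ started from an arbitrary point $y$.

\begin{proposition}\label{prop:iter}
For $k=1,\dots,n$, let $g_k(v)=(\partial_{\alpha_k}f_k)(v^{i_k}-v^{j_k})$, where $f_k\in C_c^\infty(\R^d)$, $\alpha_k\in\{1,\dots,d\}$, and $i_k\ne j_k$ belong to $S$. Then for all $h>0$,
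$$\Big\|\int_{0<s_1<\dots<s_n<h}\prod_{k=1}^ng_k(B_{s_k})\,\d s\Big\|_{L^2(\P)}\le\prod_{k=1}^n\big(Ch^\kappa\|f_k\|_p\big),$$
where $C$ depends only on $d$ and $p$.
\end{proposition}

For a smooth function $u$ on $[0,h]\times(\R^d)^S$ which is bounded together with its derivatives, set
$$\mathcal N(u)^2=\sup_{s\le h}\E\,u(s,B_s)^2+\int_0^h\E|\nabla u(s,B_s)|^2\,\d s .$$

\begin{lemma}\label{lem:form}
Let $g(v)=(\partial_\alpha f)(v^i-v^j)$ with $f\in C_c^\infty(\R^d)$ and $i\ne j$. For $u,\tilde u$ as above,
$$\int_0^h\big|\E[g(B_s)u(s,B_s)\tilde u(s,B_s)]\big|\,\d s\le C_{d,p}\,h^\kappa\|f\|_p\,\mathcal N(u)\,\mathcal N(\tilde u).$$
\end{lemma}
\begin{proof}
Let $q_s$ be the density of $B_s$. Put $w=u(s,\cdot)q_s^{1/2}$ and $D(s)=\|\nabla_iw\|_2$, and define $\tilde w,\tilde D$ from $\tilde u$ in the same way. Clearly $\|w\|_2\le\mathcal N(u)$.

Write $\zeta=B^i_s-y^i$. Gaussian integration by parts gives $\E[\zeta\cdot\nabla_i(u^2)]=\E[(|\zeta|^2/s-d)u^2]$. Therefore
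$$D(s)^2=\E\Big|\nabla_iu-\frac{\zeta u}{2s}\Big|^2=\E|\nabla_iu|^2+\frac d{2s}\E u^2-\frac1{4s^2}\E[|\zeta|^2u^2].$$
It follows that $D(s)\le(\E|\nabla u|^2)^{1/2}+(d/2s)^{1/2}\mathcal N(u)$. Since $1+\theta<2$,
\begin{equation}\label{Dbound}
\|D\|_{L^{1+\theta}(0,h)}\le Ch^{\frac1{1+\theta}-\frac12}\mathcal N(u).
\end{equation}

Put $f_{ij}(v)=f(v^i-v^j)$. In the variable $v^i\in\R^d$, apply H\"older's inequality and the Gagliardo--Nirenberg inequality $\|w\|_{2p/(p-2)}\le C\|w\|_2^{1-\theta}\|\nabla w\|_2^\theta$. Then apply H\"older's inequality in the other variables. This yields
$$\|f_{ij}w\|_2\le C\|f\|_p\,\mathcal N(u)^{1-\theta}D(s)^\theta,$$
with $C$ independent of $S$. The expectation in the lemma equals $\int gw\tilde w\,\d v$. Integrating by parts in $v^i$, we bound its absolute value by
$$\|f_{ij}\tilde w\|_2\,D+\|f_{ij}w\|_2\,\tilde D\le C\|f\|_p\big(\mathcal N(\tilde u)^{1-\theta}\tilde D^\theta D+\mathcal N(u)^{1-\theta}D^\theta\tilde D\big).$$
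By H\"older's inequality and \eqref{Dbound},
$$\int_0^h\tilde D^\theta D\,\d s\le\|\tilde D\|_{L^{1+\theta}}^\theta\|D\|_{L^{1+\theta}}\le Ch^\kappa\mathcal N(\tilde u)^\theta\mathcal N(u).$$
The other term is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iter}]
Let $P_t$ be the semigroup of $B$. Set $u_{n+1}=1$ and
$$u_k(s,\cdot)=\int_s^hP_{r-s}\big[g_ku_{k+1}(r,\cdot)\big]\,\d r,\qquad k=n,\dots,1.$$
These functions are smooth and bounded, with bounded derivatives. By the Markov property, $u_1(0,y)$ is the expectation of the iterated integral. We have $(\partial_s+\frac12\Delta)u_k=-g_ku_{k+1}$ and $u_k(h,\cdot)=0$, so It\^o's formula gives
$$\E\,u_k(s,B_s)^2+\int_s^h\E|\nabla u_k(r,B_r)|^2\,\d r=2\int_s^h\E[(g_ku_{k+1}u_k)(r,B_r)]\,\d r .$$
Lemma \ref{lem:form} now shows that $\mathcal N(u_k)\le Ch^\kappa\|f_k\|_p\,\mathcal N(u_{k+1})$. As $\mathcal N(1)=1$,
\begin{equation}\label{first}
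|u_1(0,y)|\le\prod_{k=1}^n\big(Ch^\kappa\|f_k\|_p\big).
\end{equation}
The square of the iterated integral is a sum of $\binom{2n}n\le4^n$ iterated integrals of length $2n$, and each of them contains every $g_k$ twice. Applying \eqref{first} to these gives the result.
\end{proof}

\section{Sketch of the Proof}\label{s:sketch}
We shall construct one sequence of smooth finite systems, depending only on $F$ and $x$, whose solutions converge to \emph{every} tempered solution. This gives strongness and uniqueness together. In this section we prove the convergence, assuming the derivative bound below.

Let $I$ be a finite set of labels and let $G_{ij}\in C_c^\infty(\R^d;\R^d)$ for $i\ne j$ in $I$. Put
$$b_i(y)=\sum_{j\in I\setminus\{i\}}G_{ij}(y^i-y^j),\qquad y\in(\R^d)^I.$$
Denote by $\Phi_{s,t}(y)$ the solution of $\d Y=b(Y)\,\d t+\d W$ with $Y_s=y$, and set
$$J_{ij}(t)=\sup_y\E\|\nabla_j\Phi^i_{0,t}(y)\|.$$
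Let $\omega$ be a pseudometric on $I$. Let $a_{ij}=a_{ji}$ and $A>0$ be numbers with
\begin{equation}\label{weights}
\|G_{ij}\|_p\le a_{ij},\qquad\max_{i\in I}\sum_{j\ne i}a_{ij}e^{\omega(i,j)}\le A .
\end{equation}

\begin{proposition}\label{prop:LR}
There is $C$, depending only on $d$ and $p$, such that \eqref{weights} implies
$$\sum_{j\in I}J_{ij}(t)\,e^{\omega(i,j)}\le2\exp(CA^{1/\kappa}t),\qquad i\in I,\ t\ge0 .$$
\end{proposition}

Now assume \eqref{H1} and let $x$ be admissible. Fix $\eps>0$ so small that
\begin{equation}\label{eps}
\frac{2\eps}\kappa\Big(d+1+\frac mp\Big)<\beta':=(1-2\eps)\beta .
\end{equation}
For $R\in\N$, let $\ell=R^{2\eps}$ and $I_R=\{i:|x^i|\le R\}$. For $j\ne k$ in $I_R$, define
$$r_{jk}=\max\big\{|x^j-x^k|-\ell,\ \ell^{-1}\one_{\{m>0\}}\big\},\qquad F_{jk}(z)=F(z)\one_{\{|z|\ge r_{jk}\}},\qquad a_{jk}=\|F_{jk}\|_p .$$
By truncation and mollification, choose $G_{jk}\in C_c^\infty$ with
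$$\|G_{jk}\|_p\le a_{jk},\qquad\|G_{jk}-F_{jk}\|_p\le e^{-R}.$$
Let $\Phi$ be the corresponding flow with $I=I_R$, and put $Z^R_t=\Phi_{0,t}((x^j)_{j\in I_R})$.

\begin{lemma}\label{lem:approx}
For every $i\in\N$, $L\ge1$ and $T>0$ there are $c>0$ and $R_0$ with the following property. If $R\ge R_0$ and $X$ is any solution on $[0,T]$ with labels $\Lambda\supset I_R$, then
$$\sup_{t\le T}\E\big[\one_{\Omega_{L,\eps}}|X^i_t-Z^{R,i}_t|\big]\le\exp(-cR^{\beta'}).$$
\end{lemma}
\begin{proof}
Constants, and the meaning of ``large $R$'', may depend on $i,L,T,x,F$, but not on $X$ or $\Lambda$.

\emph{Step 1: the weights.} Let $\omega(j,k)=(|x^j-x^k|/\ell)^\beta/(2p)$. This is a pseudometric because $\beta\le1$. We have $r_{jk}^\beta\ge(|x^j-x^k|/\ell)^\beta-1$, so \eqref{H1} gives
$$a_{jk}\le C\ell^{m/p}e^{-2\omega(j,k)}.$$
By admissibility, a unit ball contains at most $C\ell$ of the points $x^k$ with $k\in I_R$. Hence \eqref{weights} holds with $A=C\ell^{d+1+m/p}$. By \eqref{eps}, $A^{1/\kappa}=o(R^{\beta'})$. Note also that $|I_R|\le CR^{d+1}$.

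\emph{Step 2: variation of constants.} The process $Y=(X^j)_{j\in I_R}$ satisfies $\d Y=(b(Y)+e_t)\,\d t+\d W$, where $e=e_{\rm in}+e_{\rm out}$ and
$$e^j_{\rm in}=\sum_{k\in I_R\setminus\{j\}}(F-G_{jk})(X^j-X^k),\qquad e^j_{\rm out}=\sum_{k\in\Lambda\setminus I_R}F(X^j-X^k).$$
Write $\Phi_{s,t}(y)=W_t+\varphi_{s,t}(y-W_s)$, where $\varphi$ is the flow of the ordinary differential equation $\dot v=b(v+W_t)$. This flow is $C^1$ in $(s,v)$, and $\partial_s\varphi_{s,t}(v)=-\nabla\varphi_{s,t}(v)\,b(v+W_s)$. Differentiating the absolutely continuous function $s\mapsto\varphi_{s,t}(Y_s-W_s)$ gives the Alekseev--Gr\"obner formula
\begin{equation}\label{AG}
Y_t-Z^R_t=\int_0^t\nabla\Phi_{s,t}(Y_s)\,e_s\,\d s .
\end{equation}

Let $\tau$ be the infimum of the times at which one of (T1)--(T3) fails, with $\tau=T$ if there is none. It is a stopping time, it equals $T$ on $\Omega_{L,\eps}$, and $V^j_\tau\le\br{x^j}^L$ for all $j$. The map $\Phi_{s,t}$ is independent of $\mathcal F_s$, while $Y_s$, $e_s$ and $\{s<\tau\}$ are $\mathcal F_s$-measurable. Thus \eqref{AG} and Proposition \ref{prop:LR} give
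\begin{equation}\label{err}
\E\big[\one_{\Omega_{L,\eps}}|X^i_t-Z^{R,i}_t|\big]\le2e^{CA^{1/\kappa}T}\sum_{j\in I_R}e^{-\omega(i,j)}\,\E\int_0^\tau|e^j_s|\,\d s .
\end{equation}

\emph{Step 3: the errors.} For large $R$ we have $L(2+R)^\eps\le\ell/2$. Then (T1) and (T3) imply $|X^j_s-X^k_s|\ge r_{jk}$ for $s<\tau$ and $j\ne k$ in $I_R$. So $F$ may be replaced by $F_{jk}$ in $e^j_{\rm in}$, and Lemma \ref{lem:krylov} gives
$$\E\int_0^\tau|e^j_{\rm in}|\,\d s\le CR^{d+1+L}e^{-R}.$$

Suppose $|x^j|\le R/2$ and $k\in\Lambda\setminus I_R$. For $s<\tau$ and large $R$,
$$|X^j_s-X^k_s|\ge\tfrac12|x^k|-2L\br{x^k}^\eps\ge\tfrac14|x^k|.$$
Lemma \ref{lem:krylov}, \eqref{H1} and admissibility then give
$$\E\int_0^\tau|e^j_{\rm out}|\,\d s\le C\sum_{k\notin I_R}\br{x^k}^L\exp\big(-(|x^k|/4)^\beta/p\big)\le Ce^{-cR^\beta}.$$

If $R/2<|x^j|\le R$, we use $\int_0^\tau|e^j_{\rm out}|\,\d s\le V^j_\tau\le(2+R)^L$. In this case $\omega(i,j)\ge cR^{\beta'}$ as soon as $R\ge4|x^i|$.

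The right-hand side of \eqref{err} is therefore at most $CR^C\exp(CA^{1/\kappa}T-cR^{\beta'})$. Since $A^{1/\kappa}=o(R^{\beta'})$, the lemma follows.
\end{proof}

Two tasks remain:
\begin{itemize}
\item to prove Proposition \ref{prop:LR}, which is done in Section \ref{s:flow};
\item to bound the displacements in approximating systems, so that tempered solutions can be constructed, which is done in Section \ref{s:disp}.
\end{itemize}

\section{Uniform Estimates for \texorpdfstring{$\E\|\nabla_j\Phi^i_{0,t}\|$}{the Derivative of the Flow}}\label{s:flow}
In this section we assume \eqref{weights}, and all constants depend only on $d$ and $p$. We fix $y$ and write $Y_t=\Phi_{0,t}(y)$.

\subsection{A Change of Measure for a Few Particles}
\begin{lemma}\label{lem:gir}
There is $c_0>0$ such that, if $Ah^\kappa\le c_0$, then for all $S\subset I$ and all Borel functions $\Psi\ge0$ on $C([0,h];(\R^d)^S)$,
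$$\E\,\Psi\big((Y^i)_{i\in S}\big)\le2^{|S|}\,\big\|\Psi\big((y^i+W^i)_{i\in S}\big)\big\|_{L^2(\P)} .$$
\end{lemma}
\begin{proof}
Let $\bar b$ be obtained from $b$ by deleting every term $G_{ij}$ with $i\in S$ or $j\in S$. Let $\bar Y$ solve $\d\bar Y=\bar b(\bar Y)\,\d t+\d W$ with $\bar Y_0=y$. For $i\in S$ we have $\bar Y^i=y^i+W^i$, and these processes are independent of $(\bar Y^j)_{j\notin S}$.

Put $v_s=(b-\bar b)(\bar Y_s)$, which is bounded, and
$$\mathcal E=\exp\Big(\int_0^hv\cdot\d W-\frac12\int_0^h|v|^2\,\d s\Big).$$
By Girsanov's theorem, the left-hand side of the claim equals $\E[\mathcal E\,\Psi((\bar Y^i)_{i\in S})]$. The Cauchy--Schwarz inequality and the exponential martingale of $4v$ give $(\E\mathcal E^2)^2\le\E\exp(6\int_0^h|v|^2\,\d s)$. It is therefore enough to prove
\begin{equation}\label{expo}
\E\exp\Big(6\int_0^h|v|^2\,\d s\Big)\le2^{|S|}.
\end{equation}

Define $\Theta_{ij}(z)=24A\,a_{ij}^{-1}\big(|G_{ij}(z)|^2+|G_{ji}(-z)|^2\big)$, with $\Theta_{ij}=0$ if $a_{ij}=0$. Then $\sum_j\|\Theta_{ij}\|_{p/2}\le48A^2$. Applying the Cauchy--Schwarz inequality with weights $a_{ij}$ to each component of $v$, we get
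$$6|v|^2\le\frac14\sum_{i\in S}\sum_{j\ne i}\Theta_{ij}(\bar Y^i-\bar Y^j)\le2^{-|S|}\sum_{S'\subset S}\ \sum_{i\in S'}\sum_{j\in I\setminus S'}\Theta_{ij}(\bar Y^i-\bar Y^j).$$
The second inequality holds because at least a quarter of the subsets $S'$ contain $i$ and omit $j$. By Jensen's inequality, \eqref{expo} will follow if for each $S'\subset S$
\begin{equation}\label{expo2}
\E\prod_{i\in S'}\exp\int_0^h\Theta_i(s,y^i+W^i_s)\,\d s\le2^{|S'|},\qquad\text{where }\Theta_i(s,z)=\sum_{j\in I\setminus S'}\Theta_{ij}(z-\bar Y^j_s).
\end{equation}

Condition on $(\bar Y^j)_{j\notin S'}$. The functions $\Theta_i$ become deterministic, with $\|\Theta_i(s,\cdot)\|_{p/2}\le48A^2$, and the factors in \eqref{expo2} become independent. By H\"older's inequality for the heat kernel on $\R^d$,
$$\sup_{s,z}\E\int_s^h\Theta_i(r,z+W^i_{r-s})\,\d r\le CA^2\int_0^hr^{-d/p}\,\d r\le C(Ah^\kappa)^2 .$$
For small $c_0$ this is at most $1/2$. Expanding the exponential and using the Markov property (Khas'minskii's lemma), we see that each factor has conditional expectation at most $\sum_{n\ge0}2^{-n}=2$. This proves \eqref{expo2}.
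\end{proof}

\subsection{Summing the Expansion}
\begin{proof}[Proof of Proposition \ref{prop:LR}]
The derivative of the flow solves the linear equation $\partial_t\nabla\Phi_{0,t}=\nabla b(Y_t)\nabla\Phi_{0,t}$, where
$$(\nabla b(y)v)^i=\sum_{j\ne i}\nabla G_{ij}(y^i-y^j)(v^i-v^j).$$
Its coefficients are bounded, so Picard iteration gives the absolutely convergent series
$$\nabla_l\Phi^i_{0,h}(y)=\delta_{il}\,\mathrm{Id}+\sum_{n\ge1}\ \sum\pm\int_{h>s_1>\dots>s_n>0}\ \prod_{k=1}^n\nabla G_{i_{k-1}j_k}\big(Y^{i_{k-1}}_{s_k}-Y^{j_k}_{s_k}\big)\,\d s .$$
The inner sum runs over all chains with $i_0=i$, $j_k\ne i_{k-1}$, $i_k\in\{i_{k-1},j_k\}$ and $i_n=l$.

Suppose $Ah^\kappa\le c_0$ and fix a chain. Its integral depends only on the particles in $S=\{i,j_1,\dots,j_n\}$, and $|S|\le n+1$. The norm of the integral is at most the sum of the absolute values of $d^{n+1}$ scalar integrals of the form in Proposition \ref{prop:iter}. By that proposition and Lemma \ref{lem:gir}, its expected norm is at most
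$$(2d)^{n+1}\prod_{k=1}^n\big(Ch^\kappa a_{i_{k-1}j_k}\big)\le\prod_{k=1}^n\big(C_1h^\kappa a_{i_{k-1}j_k}\big),$$
uniformly in $y$. Moreover $\omega(i,l)\le\sum_k\omega(i_{k-1},j_k)$. Summing over $l$ and over all chains, we obtain from \eqref{weights}
$$K(h):=\max_i\sum_lJ_{il}(h)e^{\omega(i,l)}\le\sum_{n\ge0}(2C_1Ah^\kappa)^n .$$
Hence $K(h)\le2$ for $h\le h_0:=(c_1/A)^{1/\kappa}$, where $c_1=\min\{c_0,1/(4C_1)\}$.

The chain rule and the independence of $\Phi_{s,s+t}$ and $\Phi_{0,s}$ give $J_{il}(s+t)\le\sum_jJ_{ij}(t)J_{jl}(s)$. Thus $K(s+t)\le K(s)K(t)$, and so $K(t)\le2^{1+t/h_0}$ for all $t\ge0$.
\end{proof}

\section{Bounds for \texorpdfstring{$\sup_{t\le T}|X^i_t-x^i|$}{the Displacements}}\label{s:disp}
\subsection{Bounded Forces and Lattice Animals}
Here $F$, $x$ and $T$ are as in Theorem \ref{thm2}. Set $\sigma^j_0=0$ and
$$\sigma^j_{k+1}=\inf\{t>\sigma^j_k:|W^j_t-W^j_{\sigma^j_k}|=1\},\qquad n_j=\#\{k\ge1:\sigma^j_k\le T\}.$$
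Put $\eta=2^{-d-1}319^{-d}$. The next lemma fixes the constant $c_d$.

\begin{lemma}\label{lem:U}
If $c_d$ is small enough, there is an a.s. finite random variable $U\ge0$, which is a function of $W$, such that for all animals $\A$ and all $z\in\A$,
\begin{equation}\label{U}
\sum_{j\in I(\A)}(n_j+MT)\le\eta|\A|+U\log\br z .
\end{equation}
\end{lemma}
\begin{proof}
Let $\nu=1+2\log(2d)$ and $\alpha=2(1+\nu)/\eta$. By the strong Markov property, $\P(n_j\ge k)\le q^k$, where
$$q=\P\Big(\sup_{t\le T}|W^j_t|\ge1\Big)\le2d\,e^{-1/(2dT)}\le2d\,(2\varrho)^{-1/(2dc_d)} .$$
Since $2\varrho\ge2$, we can choose $c_d\le\eta/2$, depending only on $d$, so that $e^\alpha q\le1/(2\varrho)$. Then $\E e^{\alpha n_j}\le1+2e^\alpha q\le e^{1/\varrho}$. By independence and the density assumption,
$$\E\exp\Big(\alpha\sum_{j\in I(\A)}n_j\Big)\le e^{|\A|}\br z^{L_0}.$$
Lemma \ref{lem:animal} gives $\sum_{j\in I(\A)}n_j\le\frac\eta2|\A|+U'\log\br z$ with $U'<\infty$ a.s. Finally, $MT\varrho\le\eta/2$, so $MT|I(\A)|\le\frac\eta2|\A|+MTL_0\log\br z$.
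\end{proof}

\begin{proposition}\label{prop:disp}
Let $X$ be a solution on $[0,T]$ with labels $\Lambda$. Assume that $\Lambda$ is finite, or that $\sup_{t\le T}|X^j_t-x^j|=o(|x^j|)$ a.s. Then a.s.
\begin{equation}\label{disp}
\sup_{t\le T}|X^i_t-x^i|\le C_d(1+U)\log\br{x^i}\qquad\text{for all }i\in\Lambda .
\end{equation}
\end{proposition}
\begin{proof}
The argument is pathwise. Call $j$ a \emph{traveller} if $X^j$ leaves $x^j+Q_8$ during $[0,T]$. Define its \emph{trail} by
$$\Gamma_j=\{z\in\Z^d:X^j_t\in z+Q_1\text{ for some }t\le T\},$$
and let $\Gamma$ be the union of the trails of all travellers. Declare $z,z'\in\Z^d$ adjacent if $z-z'\in Q_6$. Each trail is connected for this relation, because the paths are continuous.

It suffices to consider a traveller $i$. Choose $z_0\in\Gamma_i$ with $x^i\in z_0+Q_1$. For large $r$, let $\CC_r$ be the connected component of $z_0$ in $\Gamma\cap Q_r$. By the growth assumption, for all large $r$ every particle that visits $Q_{r+5}$ stays in $Q_{2r-1}$ during $[0,T]$. We consider only such $r$.

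\emph{Step 1: the cost of a site.} Let $z\in\Gamma_l$ for a traveller $l$. The path $X^l$ visits $z+Q_1$ and is not contained in $z+Q_4$. Hence there is an interval $[t_1,t_2]\subset[0,T]$ on which $X^l\in z+Q_4$ and for which $|X^l_{t_2}-X^l_{t_1}|\ge3$.

If this interval contains no $\sigma^l_k$ with $k\ge1$, then $|W^l_{t_2}-W^l_{t_1}|\le2$. The drift must then contribute at least $1$ to the increment. On the interval, the drift is bounded by $M$ times the number of particles in $z+Q_5$. In either case,
$$1\le\sum_j\sum_{k=1}^{n_j}\one\{X^j_{\sigma^j_k}\in z+Q_5\}+M\sum_j\int_0^T\one\{X^j_t\in z+Q_5\}\,\d t .$$
A point of $\R^d$ lies in at most $11^d$ of the cubes $z+Q_5$. Summing over $z\in\CC_r$ gives
\begin{equation}\label{count}
|\CC_r|\le11^d\sum_{j\in\mathcal P_r}(n_j+MT),
\end{equation}
where $\mathcal P_r$ is the set of particles that visit $\CC_r+Q_5$.

\emph{Step 2: where these particles start.} Let $j\in\mathcal P_r$. If $j$ is not a traveller, then $x^j\in\CC_r+Q_{13}$. If $j$ is a traveller, its trail lies in $Q_{2r}$ and contains a site adjacent to $\CC_r$. Then $\Gamma_j\subset\CC_{2r}$, and so $x^j\in\CC_{2r}+Q_1$. Consequently $\mathcal P_r\subset I(\A)$ for
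$$\A=(\CC_{2r}+Q_{14})\cap\Z^d .$$
This is an animal containing $z_0$, and $|\A|\le29^d|\CC_{2r}|$.

\emph{Step 3: absorption.} By \eqref{U}, \eqref{count} and the choice of $\eta$,
$$|\CC_r|\le2^{-d-1}|\CC_{2r}|+11^dU\log\br{z_0}.$$
Iterate this inequality $k$ times, use $|\CC_{2^kr}|\le(2^{k+1}r+1)^d$, and let $k\to\infty$. The result is $|\CC_r|\le2\cdot11^dU\log\br{z_0}$. For large $r$ we have $\Gamma_i\subset\CC_r$, and the diameter of $\CC_r$ in the maximum norm is at most $6|\CC_r|$. This gives \eqref{disp}.
\end{proof}

\subsection{Gradient Forces and Time Reversal}
For a path $w$, write
$$[w]_T=\sup_{0\le s<t\le T}\frac{|w_t-w_s|}{(t-s)^{1/3}}.$$
In equilibrium we approximate \eqref{eq} by reversible systems in which all but finitely many particles are frozen.

\begin{lemma}\label{lem:rev}
In the setting of Theorem \ref{thm3}, for each $n\in\N$ there is a filtered probability space with independent Brownian motions $W^{n,i}$ and continuous adapted processes $X^{n,i}$, $i\in\N$, such that:
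\begin{itemize}
\item[\rm(a)] for each $t\ge0$ the unlabelled configuration $\{X^{n,i}_t\}_i$ has law $\mu$, and $X^n_0$ is labelled by increasing norm;
\item[\rm(b)] the $i$-th equation of \eqref{eq} holds on $[0,T]$, a.s. on the event $\{\sup_{t\le T}|X^{n,i}_t|<n\}$;
\item[\rm(c)] for each $T$ there are $c,C$, independent of $n$, such that for all $R\ge1$ and $r>0$,
$$\E\,\#\{i:|X^{n,i}_0|<R,\ [X^{n,i}]_T>r\}\le CR^de^{-cr^2}.$$
\end{itemize}
\end{lemma}

The proof adapts the argument of Lyons and Zheng \cite{LZ} and is given in Appendix \ref{B}.

\section{Proof of the Main Results}\label{s:main}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X$ be a tempered solution. Since $\P(\Omega_{L,\eps})\to1$ as $L\to\infty$, Lemma \ref{lem:approx} shows that $Z^{R,i}_t\to X^i_t$ in probability for all $i$ and $t\le T$. The variable $Z^{R,i}_t$ is a function of $(W_s)_{s\le t}$, and this function does not depend on the solution. Hence $X$ is strong. For the same reason, two tempered solutions with the same $W$ agree a.s. at each time, and so at all times by continuity.

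In particular, $X=\Psi(W)$ a.s. for a Borel map $\Psi$. If $W'$ is another family of independent Brownian motions, then $(\Psi(W'),W')$ has the same law as $(X,W)$. Thus $\Psi(W')$ satisfies \eqref{eq} and is tempered. It is adapted, being the limit of the processes $Z^R$ built from $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition \eqref{H1} holds with $m=0$. Fix $u>0$ and consider a solution satisfying \eqref{disp}. On the event $\{U\le u\}$, particle $i$ can interact only with labels in a deterministic set
$$N_{i,u}=\{j:|x^j|\le C_u\br{x^i}\},\qquad|N_{i,u}|\le C_u'\br{x^i}^{d+1}.$$
On this event $V^i_T\le MT|N_{i,u}|$, and $X^i-W^i$ is Lipschitz with constant $M|N_{i,u}|$. Hence, for each $\eps>0$,
\begin{equation}\label{incl}
\{U\le u\}\subset\Omega_{L,\eps}\quad\text{a.s.},
\end{equation}
with $L$ independent of the solution and of its label set. By Proposition \ref{prop:disp}, every solution with displacements $o(|x^i|)$ is therefore tempered. Uniqueness follows from Theorem \ref{thm1}.

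For existence, let $X^n$ be the strong solution with labels $\{1,\dots,n\}$. It exists by Veretennikov's theorem \cite{Ver}, since its drift is bounded. All the $X^n$ satisfy \eqref{disp} with the same $U$. By \eqref{incl} and Lemma \ref{lem:approx}, for all large $R$,
$$\limsup_{n,n'\to\infty}\E\big[\one_{\{U\le u\}}|X^{n,i}_t-X^{n',i}_t|\big]\le2\exp(-cR^{\beta'}).$$
So $X^{n,i}_t$ is Cauchy in probability for each $t$. By the uniform Lipschitz bound, $X^{n,i}$ converges in probability in $C([0,T];\R^d)$. The limit $X^i$ is adapted to the completed filtration of $W$. It inherits \eqref{disp} and the Lipschitz bound.

It remains to pass to the limit in the drift. Write $X^\infty=X$ and fix $i\ne j$. Apply Lemma \ref{lem:krylov} to $X^{n,i}-X^{n,j}$, stopped when the variation of its drift exceeds $MT(|N_{i,u}|+|N_{j,u}|)$. This gives
$$\E\Big[\one_{\{U\le u\}}\int_0^T|f(X^{n,i}_t-X^{n,j}_t)|\,\d t\Big]\le C_{i,j,u}\|f\|_p,\qquad\max\{i,j\}\le n\le\infty .$$
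Take $f=F-G$, where $G$ is continuous, compactly supported and close to $F$ in $L^p$. We conclude that
$$\int_0^T|F(X^{n,i}_t-X^{n,j}_t)-F(X^i_t-X^j_t)|\,\d t\longrightarrow0\quad\text{in probability}.$$
On $\{U\le u\}$ only the finitely many labels $j\in N_{i,u}$ contribute to the $i$-th equation. Since $u$ is arbitrary, $X$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: a stationary limit.} Take $(X^n,W^n)$ from Lemma \ref{lem:rev}. The law of $X^n_0$ does not depend on $n$, so by (c) each sequence $(X^{n,i})_n$ is tight in $C([0,\infty);\R^d)$. By Skorokhod's theorem we may assume that, along a subsequence, all coordinates of $(X^n,W^n)$ converge a.s. and locally uniformly. Call the limit $(X,W)$, and write also $X^\infty=X$.

The increments of $W$ after time $s$ are independent of $(X_r,W_r)_{r\le s}$, because this holds for each $n$. So the $W^i$ are independent Brownian motions for the usual augmentation of the filtration of $(X,W)$. By Fatou's lemma, $X$ satisfies (c).

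Summing (c) over dyadic shells, we find that for all $R$ and $T$,
\begin{equation}\label{far}
\lim_{k\to\infty}\ \sup_{n\le\infty}\P\Big(\inf_{t\le T}|X^{n,j}_t|\le R\text{ for some }j>k\Big)=0 .
\end{equation}
Thus the unlabelled configurations at time $t$ converge vaguely in probability, and $X$ satisfies (a).

\emph{Step 2: the equation.} By (a) and \eqref{k2}, for all $n\le\infty$ and all Borel $f\ge0$,
\begin{equation}\label{pair}
\E\int_0^T\sum_i\one_{\{|X^{n,i}_t|\le R\}}\sum_{j\ne i}f(X^{n,i}_t-X^{n,j}_t)\,\d t\le CTR^d\int fe^{-\phi}\,\d z .
\end{equation}
The choice $f=|F|$ shows that $V^i_T<\infty$ a.s. If $G$ is continuous with compact support, then \eqref{far} implies that $\int_0^t\sum_{j\ne i}G(X^{n,i}_s-X^{n,j}_s)\,\d s$ converges in probability to the same expression for $X$. Such functions are dense in $L^1(e^{-\phi}\d z)$. By \eqref{pair} with $f=|F-G|$, the convergence also holds for $F$. In view of (b), $X$ solves \eqref{eq} with the random initial configuration $X_0$.

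\emph{Step 3: temperedness.} Fix $T$ and let $R=2^k$. By (c) with $r=k$ and the Borel--Cantelli lemma, a.s. for all large $k$,
\begin{equation}\label{hol}
[X^i]_T\le k\qquad\text{whenever }|X^i_0|<R .
\end{equation}
This gives (T1) for every $\eps>0$. It also shows that, for large $k$, these particles stay in the ball of radius $2R$. By \eqref{pair} with $f=|F|$, Markov's inequality and the Borel--Cantelli lemma, they satisfy $V^i_T\le R^{d+1}$ for all large $k$. This gives (T2).

Suppose now that $m>0$, so that the second case of \eqref{H2} holds. It suffices to prove (T3) for $\eps<1/3$. Put $\delta=R^{-\eps}$. Let $E_k$ be the event that, at one of the times $l/R\le T$ with $l=0,1,\dots$, two particles in the ball of radius $8R$ are within distance $2\delta$. By (a) and \eqref{k2}, for large $k$,
$$\P(E_k)\le C(1+TR)R^d\exp\big(-c(2\delta)^{-a}\big).$$
Hence a.s. only finitely many $E_k$ occur.

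Assume that $|X^i_0|<R$ and $|X^i_t-X^j_t|\le\delta$ for some $t\le T$ and $j\ne i$. For large $k$, (T1) forces $|X^j_0|<4R$. By \eqref{hol}, at the preceding time of the form $l/R$ the two particles are within distance
$$\delta+2(k+2)R^{-1/3}\le2\delta,$$
so $E_k$ occurs. Thus, for all large $k$, every particle starting in the ball of radius $R$ stays at distance more than $R^{-\eps}$ from all the others. This gives (T3).

\emph{Step 4: conclusion.} Take regular conditional probabilities given $X_0=x$. For $\mu$-a.e. $x$ we obtain a solution started from $x$ which is tempered on every $[0,T]$. By Lemma \ref{lem:gibbs}(i), $\mu$-a.e. $x$ is admissible. Theorem \ref{thm1} now gives strong existence and pathwise uniqueness. Invariance of $\mu$ is property (a) for $X$.
\end{proof}

\appendix
\section{Technical Lemmas}\label{A}
The first lemma is a standard estimate of Krylov type.

\begin{lemma}\label{lem:krylov}
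Let $d<p<\infty$ and $Z_t=z+D_t+\sqrt2B_t$, where $B$ is an $(\mathcal F_t)$-Brownian motion in $\R^d$ and $D$ is continuous, adapted and of finite variation. Let $\tau\le T$ be a stopping time such that the variation of $D$ on $[0,\tau]$ is at most a constant $K$. Then for all Borel $f$,
$$\E\int_0^\tau|f(Z_t)|\,\d t\le C_{d,p}(1+T+K)\|f\|_p .$$
\end{lemma}
\begin{proof}
Let $0\le f\in C_c^\infty$ and $u=\int_0^\infty e^{-t}e^{t\Delta}f\,\d t$, so that $u-\Delta u=f$. Since $p>d$,
$$\|u\|_\infty+\|\nabla u\|_\infty\le C\|f\|_p\int_0^\infty e^{-t}t^{-d/(2p)}(1+t^{-1/2})\,\d t\le C\|f\|_p .$$
It\^o's formula gives
$$\E\int_0^\tau f(Z_t)\,\d t=\E\Big[u(Z_0)-u(Z_\tau)+\int_0^\tau u(Z_t)\,\d t+\int_0^\tau\nabla u(Z_t)\cdot\d D_t\Big]\le C(1+T+K)\|f\|_p .$$
Hence the expected occupation measure has a density whose norm in $L^{p/(p-1)}$ is at most $C(1+T+K)$. The claim follows for all Borel $f$.
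\end{proof}

\begin{lemma}\label{lem:animal}
Let $\nu=1+2\log(2d)$. Let $Y(\A)$ be random variables indexed by animals, with $\E e^{Y(\A)}\le e^{b|\A|}\br z^{L_0}$ for all $z\in\A$. Then a.s. there is a finite $U\ge0$ such that
$$Y(\A)\le(b+\nu)|\A|+U\log\br z\qquad\text{for all $\A$ and all $z\in\A$.}$$
\end{lemma}
\begin{proof}
An animal with $k$ sites containing $z$ is the range of a walk of length $2(k-1)$ from $z$ around a spanning tree. So there are at most $(2d)^{2k}$ such animals. Therefore
$$\Xi=\sum_{z\in\Z^d}\br z^{-L_0-d-1}\sum_{\A\ni z}e^{Y(\A)-(b+\nu)|\A|}$$
has finite expectation. Each term is at most $\Xi$, so we may take $U=L_0+d+1+(\log^+\Xi)/\log2$.
\end{proof}

\section{Proof of Lemma \ref{lem:rev}}\label{B}
Choose $\chi\in C_c^\infty(\R^d;[0,1])$ with $\chi(y)=1$ for $|y|\le n$ and $\chi(y)=0$ for $|y|\ge n+1$. Sample $\gamma$ from $\mu$, and declare each $y\in\gamma$ \emph{mobile} with probability $\chi(y)^2$, independently. Let $\zeta$ be the set of the remaining points, and list the $N$ mobile points in uniformly random order. By \eqref{gnz}, their conditional density given $(N,\zeta)$ is $\psi^2$, where
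$$\psi(y)=\mathrm{const}\cdot\prod_{k=1}^N\chi(y^k)\;e^{-H(y|\zeta)/2}.$$

We check that $\psi\in W^{1,2}$ for a.e. $\zeta$. By Lemma \ref{lem:gibbs} and \eqref{H1}, the sum of $\phi(\cdot-u)$ over the points $u\in\zeta$ with $|u|>n+3$ converges uniformly and in $W^{1,p}$ on the ball of radius $n+2$. The other terms of $H$ contribute finitely many factors of the form $e^{-\phi/2}$. These are bounded and belong to $W^{1,2}_{\rm loc}$. Since $\psi$ has compact support, it lies in $W^{1,2}$. Almost everywhere on $\{\psi>0\}$,
\begin{equation}\label{drift}
\frac{\nabla_k\psi}{\psi}(y)=\frac{\nabla\chi}{\chi}(y^k)+\sum_{l\ne k}F(y^k-y^l)+\sum_{u\in\zeta}F(y^k-u).
\end{equation}

Given $(N,\zeta)$, let the mobile points follow the stationary process $Y$ of Theorem \ref{thm:MZ}, and keep the points of $\zeta$ fixed. The requirements of that theorem define a Borel set of pairs consisting of $\zeta$ and a law on path space. So the law of $Y$ can be chosen measurably in $\zeta$, by the Jankov--von Neumann selection theorem. Give the frozen points independent Brownian motions, which do not act on them, and label all particles according to their initial positions. This defines $(X^n,W^n)$.

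Property (a) holds because $Y_t$ has conditional density $\psi^2$ for every $t$. Points starting in the ball of radius $n$ are mobile, and $\nabla\chi=0$ in that ball. So (b) follows from \eqref{drift}.

Only mobile particles contribute to (c). Work conditionally on $(N,\zeta)$, let $W$ be the Brownian motion driving $Y$, and put
$$\bar W_t=Y_{T-t}-Y_T-\int_0^t\frac{\nabla\psi}{\psi}(Y_{T-s})\,\d s,\qquad t\le T.$$
By reversibility, $(Y_T,\bar W)$ has the same law as $(Y_0,W)$. The drift cancels in the identity
$$Y_t-Y_s=\tfrac12(W_t-W_s)-\tfrac12(\bar W_{T-s}-\bar W_{T-t}),$$
and hence $[Y^k]_T\le\max\{[W^k]_T,[\bar W^k]_T\}$.

Suppose that $|Y^k_0|<R$ and $[Y^k]_T>r$. Then either $[W^k]_T>r$, or else $[\bar W^k]_T\ge[Y^k]_T>r$. In the second case we also have $|Y^k_T|\le R+T^{1/3}[\bar W^k]_T$. Each alternative therefore has conditional probability at most
$$\P\big(|Y^k_0|\le R+T^{1/3}[W^k]_T,\ [W^k]_T>r\ \big|\ N,\zeta\big).$$
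Here $W^k$ is a Brownian motion independent of $Y_0$. Now sum over $k$ and average over $(N,\zeta)$. The mobile points have intensity at most $\xi$, so the expectation in (c) is bounded by
$$C\,\E\big[(R+T^{1/3}[B]_T)^d\,\one_{\{[B]_T>r\}}\big]\le CR^de^{-cr^2},$$
where $B$ is a Brownian motion in $\R^d$ and the last step uses Fernique's theorem. \qed

\end{document}
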